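# Upper Bounds for Search in Promise CSPs: Nilsequences and Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The BLP+AIP algorithm and its singleton version decide a large class of promise CSPs, but they do not find solutions. Their analysis evaluates an unstructured polymorphism of exponential arity, and Larrauri proved that rounding the output of BLP+AIP is TFNP-hard. We show that the search problems themselves have much better upper bounds.

If the left structure of the template is Boolean and singleton BLP+AIP solves decision, then search has circuits of quasi-polynomial size. This includes every such template with infinitely many symmetric polymorphisms. The proof replaces an arbitrary polymorphism by a small randomized circuit, using the inverse theorem for the Gowers norms.

For templates over any finite domain that are solved by BLP+AIP, we reduce search in polynomial time to approximating shortest lattice vectors, together with one total search problem with unary input. Unconditionally, this gives circuits of size $2^{O(\sqrt{n\log n})}$.

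## 1 Introduction

A promise constraint satisfaction problem (PCSP) is specified by finite structures $\mathbf A\to\mathbf B$. Its decision version asks us to tell inputs with $\mathbf I\to\mathbf A$ from inputs with $\mathbf I\not\to\mathbf B$. Its search version asks for a homomorphism $\mathbf I\to\mathbf B$, given that $\mathbf I\to\mathbf A$. For ordinary CSPs the two versions are equivalent. How far apart they can be for PCSPs is one of the basic questions of the area [BBKO21, KO22].

The question arises already for the standard algorithms. Brakensiek, Guruswami, Wrochna and Živný [BGWZ20] showed that BLP+AIP, which combines linear programming with integer linear equations, solves decision exactly when the template has block-symmetric polymorphisms with arbitrarily large blocks. Zhuk [Zhu25] characterized the stronger singleton version of this algorithm by *palette* polymorphisms. In both cases the relaxation returns integers with polynomially many bits, and a homomorphism is obtained by looking these integers up in a table of exponential size. The table exists, but nothing is known about its contents.

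Efficient search algorithms are known when the polymorphisms have an explicit form, such as the threshold, periodic and regional functions of [BG19]. They are also known for particular families of templates, as in [NVŽ26]. The general case was left open in [BGWZ20], even over the Boolean domain. Larrauri [Lar25] then proved that finding a homomorphism for an arbitrary instance accepted by BLP+AIP is TFNP-hard. He also found templates with Boolean $\mathbf A$ for which no computable minion homomorphism rounds the BLP or AIP relaxation. To our knowledge, no subexponential upper bound for search was known that covers all templates solved by BLP+AIP, or all Boolean ones.

We prove two such bounds, with no assumption on the form of the polymorphisms.

**Theorem 1.1 (Main result, informal).** *If $\mathbf A$ is Boolean and singleton BLP+AIP solves the decision version of $\mathrm{PCSP}(\mathbf A,\mathbf B)$, then the search version has circuits of quasi-polynomial size.*

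Thus, for circuits, search and decision are equally easy on this whole class, up to a quasi-polynomial. No problem that is hard for quasi-polynomial circuits, as factoring is believed to be, reduces to one of these search problems.

**Theorem 1.2 (Arbitrary domains, informal).** *If BLP+AIP solves the decision version of a finite PCSP, then the search version reduces to lattice reduction and one unary problem in TFNP. It has circuits of size $2^{O(\sqrt{n\log n})}$.*

Both results use the promise $\mathbf I\to\mathbf A$, which gives more than acceptance by the relaxation. For this reason they are consistent with [Lar25].

## 2 Preliminaries

**Promise constraint satisfaction.** The finite template $(\mathbf A,\mathbf B)$ is fixed, and implicit constants may depend on it. Let $d\ge2$ bound the number of tuples in each relation of $\mathbf A$. A *constraint* of an instance $\mathbf I$ is a tuple $e=(R,v_1,\dots,v_k)$ with $(v_1,\dots,v_k)\in R^I$. The *size* of $\mathbf I$ is its number of variables plus its number of constraints. We assume that every variable occurs in a constraint.

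We write $\mathrm{sPCSP}(\mathbf A,\mathbf B)$ for the search problem. Our algorithms check their output and reject if it is not a homomorphism, so we only analyse them when $\mathbf I\to\mathbf A$.

**Complexity.** A function is *quasi-polynomial* if it is bounded by $\exp((\log n)^{O(1)})$. As in [Lar25], $\mathrm{TFNP}_1$ consists of the problems in TFNP with unary input. A family of problems is *TFNP-hard* if each problem in TFNP reduces to one of its members. The class EXPH consists of the languages decided in time $2^{n^{O(1)}}$ with a bounded number of alternations.

Let $\gamma$ be a non-decreasing, positive integer-valued, efficiently computable function. The problem $\gamma$-SVP asks, given a basis of a rational lattice of rank $k$, for a nonzero lattice vector at most $\gamma(k)$ times as long as the shortest one.

**Weightings.** A *weighting* of $\mathbf I$ is a rational vector $x$ with the following coordinates:

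- a coordinate $x_*$, called its *weight*;
- a coordinate $x_{v,a}$ for each variable $v$ and each $a\in A$;
- a coordinate $x_{e,\tau}$ for each constraint $e=(R,v_1,\dots,v_k)$ and each $\tau\in R^A$.

These must satisfy, for all $v$, $e$, $i$ and $a$,
$$\sum_{a\in A}x_{v,a}=x_*,\qquad \sum_{\tau\in R^A:\ \tau(i)=a}x_{e,\tau}=x_{v_i,a}.$$
A homomorphism $\mathbf I\to\mathbf A$ gives a $0/1$ weighting of weight one.

BLP+AIP accepts if there are two weightings of weight one, the first nonnegative and the second integral, such that the second vanishes wherever the first does. Its *singleton* version repeatedly deletes a value from the domain of a variable if BLP+AIP rejects once that value is fixed. It rejects if a domain becomes empty.

**Polymorphisms.** Let $\Delta_L(X)$ be the set of vectors in $\mathbb Z_{\ge0}^X$ with sum $L$. A vector $U\in\Delta_L(R^A)$ has a marginal $U^{(i)}\in\Delta_L(A)$ on each coordinate $i$. An *$L$-table* is a map $g:\Delta_L(A)\times\Delta_{L+1}(A)\to B$ such that
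$$\big(g(U^{(i)},W^{(i)})\big)_i\in R^B\qquad\text{for all }R,\ U\in\Delta_L(R^A),\ W\in\Delta_{L+1}(R^A).$$
This is a polymorphism with two symmetric blocks, written as a function of the counts in each block.

**Theorem 2.1 ([BGWZ20, Theorem 4]).** *BLP+AIP solves $\mathrm{PCSP}(\mathbf A,\mathbf B)$ if and only if an $L$-table exists for every $L$.*

We need Zhuk's characterization only in the following form. It is also recalled in [Zhu26, Section 2.2].

**Theorem 2.2 ([Zhu25]).** *Suppose $A=\{0,1\}$ and singleton BLP+AIP solves $\mathrm{PCSP}(\mathbf A,\mathbf B)$. For all $\ell$ and $k$ there is a polymorphism whose arguments form $k$ groups, each consisting of a block of size $\ell$ and a block of size $\ell+1$, with the following property. On inputs in which some group is all zero and some group is all one, its value depends only on the number of ones in each block.*

We also use the dual Ramsey theorem.

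**Theorem 2.3 ([GR71]).** *For all $c,j,k$ there is $k'$ with the following property. If the partitions of $[k']$ with at most $j$ classes are coloured with $c$ colours, then there is a partition $\Pi$ with $k$ classes such that the colour of a coarsening of $\Pi$ with at most $j$ classes depends only on its number of classes.*

**Gowers norms.** For a prime $P$ and $f:\mathbb Z_P\to\mathbb R$, define
$$\|f\|_{U^s}^{2^s}=\mathop{\mathbb E}_{y,h_1,\dots,h_s}\ \prod_{\omega\in\{0,1\}^s}f(y+\omega\cdot h).$$
For $s\ge2$ this is a norm. It is non-decreasing in $s$ and invariant under translations and reflections of $\mathbb Z_P$. We use the following weak form of the generalized von Neumann inequality; see [GW10, Section 2].

**Lemma 2.4.** *Let $\varphi_1,\dots,\varphi_k$ be nonzero, pairwise linearly independent linear forms over $\mathbb Z_P$, with $k\le s$. If $f_1,\dots,f_k:\mathbb Z_P\to[-1,1]$, then*
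$$\Big|\mathop{\mathbb E}_u\prod_i f_i(\varphi_i(u))\Big|\le\min_i\|f_i\|_{U^s}.$$

## 3 Main Results

**Theorem 3.1 (Main result for Boolean templates).** *Let $(\mathbf A,\mathbf B)$ be a finite template with $A=\{0,1\}$, and suppose that singleton BLP+AIP solves $\mathrm{PCSP}(\mathbf A,\mathbf B)$. The following hold:*

1. *$\mathrm{sPCSP}(\mathbf A,\mathbf B)$ is solved on instances of size at most $n$ by circuits of size $\exp((\log n)^{O(1)})$;*
2. *if $\mathrm{EXPH}=\mathrm{EXP}$, it is solved by a uniform deterministic algorithm in quasi-polynomial time.*

The structure $\mathbf B$ may have any finite domain. The hypothesis holds in particular when BLP, AIP or BLP+AIP solves the template.

**Theorem 3.2 (Main result for arbitrary templates).** *Let $(\mathbf A,\mathbf B)$ be a finite template such that BLP+AIP solves $\mathrm{PCSP}(\mathbf A,\mathbf B)$. The following hold:*

1. *for every polynomial $\gamma$, the problem $\mathrm{sPCSP}(\mathbf A,\mathbf B)$ is solved in polynomial time with an oracle for $\gamma$-SVP and one query, depending only on the input size, to a problem in $\mathrm{TFNP}_1$;*
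2. *$\mathrm{sPCSP}(\mathbf A,\mathbf B)$ has circuits of size $2^{O(\sqrt{n\log n})}$.*

Composing reductions with these algorithms shows what it would take to transfer the TFNP-hardness of rounding to search.

**Corollary 3.3.** *If the family of search problems in Theorem 3.1 is TFNP-hard, then every problem in TFNP has quasi-polynomial circuits. If the family in Theorem 3.2 is TFNP-hard, then, for every polynomial $\gamma$, every problem in TFNP has polynomial-size circuits with $\gamma$-SVP gates.*

## 4 Overview of the Proofs

Suppose $x$ and $x'$ are nonnegative integer weightings of weights $L$ and $L+1$, and $g$ is an $L$-table. Then
$$v\longmapsto g\big((x_{v,a})_a,\ (x'_{v,a})_a\big)\tag{1}$$
is a homomorphism to $\mathbf B$. The obstacle is that the weightings returned by the relaxation may have exponentially large weight. We can either make $L$ small or compress $g$.

For Theorem 3.2 we make $L$ small. The integer weightings form a lattice, in which the promised homomorphism is a short vector. Lattice reduction and linear programming let us discard directions that this vector does not use. What remains has a short basis and a point deep inside the nonnegative cone, and we round that point.

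For Theorem 3.1 we keep $L$ exponential. The table may be incompressible, so we do not try to approximate it pointwise. We instead preserve the frequencies of the patterns that constraints can observe. There are three steps.

1. We derive a suitable table from the palette polymorphisms.
2. We sample weightings whose restriction to each single constraint is well spread.
3. Because $A$ is Boolean, the variables of a constraint query the table at pairwise independent linear forms, up to repetition and complementation. Pattern frequencies are therefore controlled by a Gowers norm. We build a small circuit that outputs distributions on $B$ and is close to the table in that norm.

Sampling from these distributions violates each constraint with probability much less than $1/n$.

### 4.1 Organization of the Paper

Section 5 contains the lattice algorithm. Sections 6, 7 and 8 carry out the three steps above. Section 9 proves the main results, and Section 10 discusses their limits. Appendix A shows that the nilsequences in the inverse theorem have small circuits.

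## 5 Short Weightings

In this section $A$ is arbitrary. Let $N=O(n)$ bound the number of coordinates of a weighting for instances of size at most $n$. Put $\gamma=\gamma(N)$ and $\beta=\gamma N$. The first lemma is a standard use of reduced bases, going back to [LLL82].

**Lemma 5.1.** *Given a lattice $\Lambda\subseteq\mathbb Z^N$ and a $\gamma$-SVP oracle, we can compute in polynomial time a sublattice containing every vector of $\Lambda$ of length at most $\sqrt N$, together with a basis of vectors of length at most $\beta$.*

*Proof.* Suppose $b_1,\dots,b_{i-1}$ form a basis of $\Lambda\cap V$, where $V$ is their span. Project $\Lambda$ onto $V^\perp$, and stop if the projection is zero. Otherwise let $c$ be the oracle's answer on the projected lattice.

If $\|c\|>\gamma\sqrt N$, stop. Every nonzero projected vector is then longer than $\sqrt N$, so all vectors of $\Lambda$ of length at most $\sqrt N$ lie in $V$.

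Otherwise let $b_i^*$ be the primitive projected vector in the direction of $c$. Lift it to a vector $b_i=b_i^*+\sum_{j<i}\mu_jb_j^*$ of $\Lambda$ with all $|\mu_j|\le1/2$. The vectors $b_j^*$ are orthogonal and have length at most $\gamma\sqrt N$, so $\|b_i\|\le\beta$. Each projection is computed from the input basis and these short vectors, so all bit lengths are polynomial. ∎

**Proposition 5.2.** *Let $L=5N^3\beta^3$. Given $\mathbf I\to\mathbf A$ and a $\gamma$-SVP oracle, we can compute nonnegative integer weightings of weights $L$ and $L+1$ in time polynomial in $n$ and $\log\gamma$.*

*Proof.* Let $x^\circ$ be the $0/1$ weighting of some homomorphism, so that $\|x^\circ\|\le\sqrt N$. We maintain a lattice $\Lambda$ containing $x^\circ$. Initially it is the lattice of all integer weightings, which can be computed by [KB79]. Call a coordinate *live* if it does not vanish identically on $\Lambda$. Repeat these steps.

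1. Replace $\Lambda$ by the sublattice from Lemma 5.1.
2. For each live coordinate $j$, use linear programming to look for a nonnegative $p^j\in\operatorname{span}\Lambda$ with $p^j_*=p^j_j=1$. If there is none for some $j$, replace $\Lambda$ by $\Lambda\cap\{x_j=0\}$ and return to step 1.

The vector $x^\circ$ survives step 2, because if $x^\circ_j=1$ then $x^\circ$ is a valid choice of $p^j$. Each return lowers the rank, so there are at most $N$ rounds.

At the end, $\Lambda$ has a basis $b_1,\dots,b_k$ of vectors of length at most $\beta$. The average $p$ of the vectors $p^j$ has weight one, and all its live coordinates are at least $1/N$.

Next we find a short vector of weight one. The weights $w_i$ of the $b_i$ have greatest common divisor one, since $x^\circ\in\Lambda$. Assume $|w_1|$ is the largest of their absolute values. Find integers $c_i$ with $\sum c_iw_i=1$, and reduce $c_2,\dots,c_k$ modulo $|w_1|$, adjusting $c_1$. Then $|c_i|\le\beta$ for $i\ge2$, and $|c_1|\le N\beta$. Hence $z=\sum c_ib_i$ has weight one and length at most $2N\beta^2$.

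Write $Lp=\sum\theta_ib_i$, and set
$$u=\sum_i\lfloor\theta_i\rfloor b_i,\qquad x=u+(L-u_*)z,\qquad x'=x+z.$$
The vectors $x,x'\in\Lambda$ have weights $L$ and $L+1$. Since $\|u-Lp\|\le N\beta$, both are within distance
$$N\beta+(N\beta+1)\cdot2N\beta^2\le5N^2\beta^3=L/N$$
of $Lp$. Their live coordinates are therefore nonnegative, and their other coordinates are zero. ∎

## 6 From Palette Polymorphisms to Tables

In Sections 6–8 we assume the hypotheses of Theorem 3.1.

Fix an odd $L\ge3$ and an integer $r\ge2$. Let $T=(L,\dots,L,L+1)\in\mathbb Z^{r+2}$, with coordinates numbered $0,\dots,r+1$. An integer vector $y$ is *generic* if
$$0\le y\le T,\qquad 0<y_0<L,\qquad \gcd(y_1-y_0,\dots,y_r-y_0)=1.$$
Let $S$ be the set of generic vectors. The map $y\mapsto T-y$ preserves $S$. It has no fixed point, because $L$ is odd.

A *split* of a relation $R$ on a nonempty set $D\subseteq R^A$ is a family $m=(m_\tau)_{\tau\in D}$ of nonnegative integer vectors with sum $T$. Write
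$$m(X)=\sum_{\tau\in X}m_\tau,\qquad D_i=\{\tau\in D:\tau(i)=1\}.$$
A subset of $D$ is *nontrivial* if it is neither empty nor $D$. The split is *generic* if $m(X)\in S$ for every nontrivial $X$. A map $g:S\cup\{0,T\}\to B$ *satisfies* a generic split if $(g(m(D_i)))_i\in R^B$.

**Proposition 6.1.** *Some map $g:S\cup\{0,T\}\to B$ satisfies every generic split of every relation.*

If BLP+AIP itself solves the template, we can apply an $L$-table to the counts $(y_0,y_{r+1})$. The rest of this section is needed only for the singleton algorithm.

**Traces.** Fix $\ell$. A *letter* is a pair $(i,j)$ with $0\le i\le\ell$ and $0\le j\le\ell+1$. The *pure* letters are $(0,0)$ and $(\ell,\ell+1)$. A *column* on $D$ is a pair $(U,W)\in\Delta_\ell(D)\times\Delta_{\ell+1}(D)$. In this column a set $X\subseteq D$ *sees* the letter $(U(X),W(X))$.

In a sequence of columns, each $X$ sees a word. Its *trace* is the list of distinct letters of that word, in order of first appearance. The sequence is *complete* if it is nonempty and every nontrivial set sees both pure letters.

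**Lemma 6.2.** *For all $\ell,k$ there is a map $\hat g$ from traces to $B$ with the following property. For every $R$, every nonempty $D\subseteq R^A$ and every complete sequence of at most $k$ columns on $D$,*
$$\big(\hat g(\text{trace of }D_i)\big)_i\in R^B.$$

*Proof.* Take the polymorphism of Theorem 2.2 with a large number $k'$ of groups. It defines a function $F$ on words of length $k'$ that either contain both pure letters or repeat a single pure letter.

A word is determined by its trace and by the partition of its positions according to equal letters. Colour each partition by the partial map that sends a trace to the value of $F$ on the corresponding word. The number of colours and the relevant number of classes are bounded independently of $k'$. Theorem 2.3 therefore gives a partition $\Pi$ with $k$ classes such that, on words constant on each class, $F$ depends only on the trace. This defines $\hat g$.

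Pad a given sequence to length $k$ by repeating its last column. Order the classes of $\Pi$ by their least elements. Fill each group in the $j$th class with tuples of $D$, using the multiplicities in the $j$th column. This preserves all traces, and applying the polymorphism gives the claim. ∎

*Proof of Proposition 6.1.* For each generic split $m$ we construct a complete sequence in which the trace of every nontrivial $X$ is a function of $m(X)$ alone. The value of $\ell$ and this function will be the same for all splits. There are finitely many splits, so Lemma 6.2 then defines $g$ on the vectors that occur. The values $g(0)$ and $g(T)$ come from the two traces consisting of a single pure letter. We may assume $|D|\ge2$.

Write $m^j\in\mathbb Z^D$ for the $j$th coordinate of the split, and let $\mu=m^0/L$. This is a probability distribution with full support. Let $H$ be large in terms of $L,r,d$, and put
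$$\lambda=(2rH+1)(L+1),\qquad \ell=\lambda L.$$
For $0\le k\le2\ell+1$, call $(\lfloor k/2\rfloor,\lceil k/2\rceil)$ the *path letter* of *height* $k/(2\ell+1)$. The pure letters have heights $0$ and $1$.

*First phase.* For all integer vectors $a,b\in[-H,H]^r$, in a fixed order, use the column
$$U=\lambda m^0+\sum_{j=1}^ra_j(m^j-m^0),\qquad W=U+(m^{r+1}-m^0)+\sum_{j=1}^rb_j(m^j-m^0).$$
The entries are nonnegative by the choice of $\lambda$. The word seen by $X$ is a function of $y=m(X)$.

Since $y$ is generic, we have $\sum c_j(y_j-y_0)=1$ for integers $c_j$ bounded in absolute value by some $C=C(L,r)$. If $H\ge C(L+2)$, the set $X$ therefore sees $(i,i)$ and $(i,i+1)$ whenever $|i-\lambda y_0|\le H/C$. As $H/\ell$ is bounded away from zero, there is $\kappa>0$, independent of large $H$, such that $X$ sees all path letters with height within $\kappa$ of $\mu(X)$.

The second phase extends these intervals to $[0,1]$. It does so in such a way that only one complementary pair of sets sees new letters at a time.

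*Tilting.* For nontrivial $Z$ and $t\in[0,1]$, obtain $\mu^{Z,t}$ from $\mu$ by multiplying the weights in $Z$ by $t$ and renormalizing. Define
$$\theta(t,p)=\frac{tp}{tp+1-p},$$
so that $\mu^{Z,t}(Z)=\theta(t,\mu(Z))$. For nontrivial $Y\ne Z$ and $0<t<1$,
$$\mu^{Z,t}(Y)>\theta(t,\mu(Y)).\tag{2}$$
Indeed, tilting multiplies the odds of $Y$ by at least $t$. Equality would require both $Y\subseteq Z$ and $Z\subseteq Y$. Inequality (2) also holds at $t=0$ if $Y\not\subseteq Z$.

Choose $t_0\in(0,1)$ so that $\theta(t_0,p)\ge p-\kappa$ for all $p\in\{1/L,\dots,(L-1)/L\}$. There are only finitely many possibilities for $(D,\mu,Y,Z)$. By continuity, we can choose $t_0>t_1>\dots>t_J=0$ and $\sigma>0$, independently of $H$, such that
$$\mu^{Z,t}(Y)\ge\theta(t_{j-1},\mu(Y))+\sigma\qquad\text{for all }t\in[t_j,t_{j-1}]\text{ and }Y\ne Z,\tag{3}$$
except when $j=J$ and $Y\subsetneq Z$. To do so, first choose $t_{J-1}$ small enough for the last interval. Then use (2) and uniform continuity on $[t_{J-1},t_0]$.

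*Second phase.* This phase has stages $j=1,\dots,J$. In each stage, process the nontrivial sets $Z$ in increasing order of $\mu(Z)$, breaking ties arbitrarily. To process $Z$, go through the heights
$$\frac{k}{2\ell+1}\in\big[\theta(t_j,\mu(Z)),\ \theta(t_{j-1},\mu(Z))\big)$$
in decreasing order, and append one column for each height as follows.

Choose $t\in[t_j,t_{j-1}]$ with $\mu^{Z,t}(Z)=k/(2\ell+1)$. Round every entry of $(2\ell+1)\mu^{Z,t}$ down to an even integer. On each of $Z$ and $D\setminus Z$, add the lost mass back to a single entry. The resulting integer vector $c$ has exactly one odd entry and satisfies $c(Z)=k$. Append the column $(\lfloor c/2\rfloor,\lceil c/2\rceil)$.

In this column every set $Y$ sees a path letter, whose height differs from $\mu^{Z,t}(Y)$ by at most $2d/(2\ell+1)$. Take $H$ large enough that this error is less than $\sigma$.

*The traces.* Let $\operatorname{low}(Y)$ be $\theta(t_0,\mu(Y))$ initially, and change it to $\theta(t_j,\mu(Y))$ once $Y$ has been processed in stage $j$. At all times, each nontrivial $X$ has already seen all path letters with heights in
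$$[\operatorname{low}(X),\ 1-\operatorname{low}(D\setminus X)].$$
While $Z$ is processed, every nontrivial $Y\ne Z$ sees heights at least $\operatorname{low}(Y)$. This follows from (3), except when $j=J$ and $Y\subsetneq Z$. In that case $Y$ has already been processed, so $\operatorname{low}(Y)=0$.

Apply this to $Y=X$ and to $Y=D\setminus X$. It follows that $X$ sees new letters only while $X$ or its complement is processed. The letters it sees then are determined by $\mu(X)$. The order in which these two sets are processed is also determined by $\mu(X)$, since $L$ is odd. Thus the trace of $X$ is a function of $m(X)$. At the end all values of $\operatorname{low}$ are zero, so the sequence is complete. ∎

## 7 Random Weightings

**Lemma 7.1.** *Let $M=2^{n^c}$ for a sufficiently large integer constant $c$, and let $L=2dnM+1$. Given $\mathbf I\to\mathbf A$ of size at most $n$, we can compute in polynomial time a set $D_e\subseteq R^A$ and an element $\tau_e\in D_e$ for each constraint $e$. For either of the weights $L$ and $L+1$, we can then sample in polynomial time an integer weighting $x$ of that weight such that:*

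1. *$x_{e,\tau}>0$ for $\tau\in D_e$, and $x_{e,\tau}=0$ otherwise;*
2. *for each $e$, the distribution of $(x_{e,\tau})_{\tau\in D_e\setminus\{\tau_e\}}$ is a mixture of uniform distributions on translates of $\{0,\dots,M-1\}^{|D_e|-1}$.*

*Proof.* Start with $D_e=R^A$, and consider only weightings that vanish outside the current sets $D_e$. Such a weighting is *pure at $(e,\tau)$* if it has weight one and its coordinates at $e$ form the indicator vector of $\tau$.

Delete $\tau$ from $D_e$ unless there are both a nonnegative weighting $p^{e,\tau}$ and an integer weighting $z^{e,\tau}$ that are pure at $(e,\tau)$. Repeat until nothing changes. This takes polynomial time. Tuples used by a homomorphism to $\mathbf A$ are never deleted, so we can choose $\tau_e\in D_e$.

Let $q$ be a common denominator of the final vectors $p^{e,\tau}$, and let $H_0$ bound the absolute values of the entries of the $z^{e,\tau}$. Both numbers have polynomially many bits, so $M>dnqH_0$ when $c$ is large. For an integer $t=aq+b\ge0$ with $0\le b<q$, put
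$$w^{e,\tau}(t)=aq\,p^{e,\tau}+b\,z^{e,\tau}.$$
This is an integer weighting of weight $t$. Its entries are at least $-qH_0$, and its coordinates at $e$ are $t$ times the indicator vector of $\tau$.

Write the required weight as $\sum_eL_e$ with integers $L_e\ge2dM$. For $\tau\in D_e\setminus\{\tau_e\}$, choose $t_{e,\tau}$ independently and uniformly from $\{M,\dots,2M-1\}$. Define $t_{e,\tau_e}$ by $\sum_\tau t_{e,\tau}=L_e$, so that $t_{e,\tau_e}\ge M$. Output
$$x=\sum_e\sum_{\tau\in D_e}w^{e,\tau}(t_{e,\tau}).$$
For $\tau\in D_e$ we have $x_{e,\tau}\ge M-dnqH_0>0$, which proves (1). Once the choices at all other constraints are fixed, $(x_{e,\tau})_\tau$ is a fixed translate of $(t_{e,\tau})_\tau$. This proves (2). ∎

Take independent samples $x^0,\dots,x^r$ of weight $L$ and $x^{r+1}$ of weight $L+1$. Define
$$y_v=(x^j_{v,1})_{j=0}^{r+1},\qquad m^e_\tau=(x^j_{e,\tau})_{j=0}^{r+1}.$$
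Then $m^e$ is a split on $D_e$, and the $i$th variable $v$ of $e$ satisfies $y_v=m^e((D_e)_i)$.

**Lemma 7.2.** *For every constraint $e$, the following hold:*

1. *each value of $m^e$ has probability at most $M^{-(r+2)(|D_e|-1)}$;*
2. *$m^e$ is generic except with probability $O((3/4)^r)$.*

*Proof.* The first claim follows from Lemma 7.1(2) and independence.

For the second, by complementation it suffices to consider $y=m^e(X)$ for nonempty $X\subseteq D_e\setminus\{\tau_e\}$. Lemma 7.1(1) gives $0<y_0<L$. If $y$ is not generic, some prime $p\le L$ divides all of $y_1-y_0,\dots,y_r-y_0$. The $y_j$ are independent, and each lies in a given residue class with probability at most $1/p+1/M\le3/4$. We may assume $L\le M^2$, so the failure probability is at most
$$\sum_{p\le L}\Big(\frac1p+\frac1M\Big)^r\le\Big(\frac34\Big)^{r-2}\Big(\sum_p\frac2{p^2}+\frac{2L}{M^2}\Big)=O\big((3/4)^r\big).$$
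There are fewer than $2^d$ sets $X$. ∎

## 8 From Tables to Circuits

Fix $g$ as in Proposition 6.1, and put $K=d(L+1)+1$. We identify a vector $y\in\{0,\dots,K-1\}^{r+2}$ with the integer $\sum_jy_jK^j$. Adding at most $d$ vectors that lie between $0$ and $T$ causes no carries. Put $s=2^d$, and choose a prime $P$ with
$$2^sdK^{r+2}\le P\le2^{s+1}dK^{r+2}.\tag{4}$$
Functions on $S$ are extended by zero to $\mathbb Z_P$.

A constraint may contain two complementary variables, so we treat $y$ and $T-y$ together. For $b\in B^2$, let $G_b$ be the indicator function of
$$\{y\in S:(g(y),g(T-y))=b\}.$$
A *$\delta$-model* of $g$ assigns to each $y\in S$ a probability distribution $h(y)$ on $B^2$ such that
$$h_{(b_1,b_2)}(y)=h_{(b_2,b_1)}(T-y)\qquad\text{and}\qquad\|G_b-h_b\|_{U^s}\le\delta\ \text{ for all }b.$$

### 8.1 Small Models

The following consequence of the inverse theorem of Leng, Sah and Sawhney [LSS24] is proved in Appendix A.

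**Proposition 8.1.** *For $s\ge2$ and $0<\delta<1/10$ there is an integer $Q\le\exp((\log(1/\delta))^{O_s(1)})$ with the following property. Suppose $P\ge2^sN$, and $f:\mathbb Z_P\to[-1,1]$ is supported on $\{0,\dots,N-1\}$ and satisfies $\|f\|_{U^s}\ge\delta$. Then there is $\chi:\{0,\dots,N-1\}\to\{-1,1\}$, computed by a circuit of size $(Q\log 2N)^{O_s(1)}$, with*
$$\frac1N\sum_{y<N}f(y)\chi(y)\ge\frac1Q.$$

We combine it with an energy-decrement argument of the kind used in [TTV09]; see also [Gow10].

**Lemma 8.2.** *There is a $\delta$-model of $g$ with rational values that is computed by a circuit of size $(Q\log P)^{O(1)}$.*

*Proof.* Let $N=T+1$. Start with $h(y)$ uniform for all $y\in S$, and consider the energy
$$\mathcal E(h)=\frac1N\sum_{y\in S}\sum_{b\in B^2}(G_b(y)-h_b(y))^2\le2.$$
If $\|G_b-h_b\|_{U^s}>\delta$ for some $b$, take $\chi$ from Proposition 8.1 for $f=G_b-h_b$. Add $\chi(y)/Q$ to $h_b(y)$ for each $y\in S$. This lowers the energy by at least $2/Q^2-1/Q^2=1/Q^2$.

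Now replace each $h(y)$ by the nearest point of the probability simplex. The simplex is convex and contains $(G_b(y))_b$, so the energy does not increase. The process therefore stops after at most $2Q^2$ steps.

Projection onto the simplex has the form $u_b\mapsto\max(u_b-\xi,0)$, where $\xi=(\sum_{b\in Z}u_b-1)/|Z|$ for a suitable nonempty $Z\subseteq B^2$. After $t$ steps all denominators therefore divide $Q\cdot((|B|^2)!)^{t+1}$. A circuit of the stated size can replay the steps exactly at a given $y$.

Finally, replace $h_{(b_1,b_2)}(y)$ by its average with $h_{(b_2,b_1)}(T-y)$. The functions $G_b$ already have this symmetry. The triangle inequality and reflection invariance show that the norm bounds are preserved. ∎

### 8.2 Models Satisfy Most Splits

A model $h$ defines a random map $g^h:S\cup\{0,T\}\to B$. It agrees with $g$ on $0$ and $T$. Independently for each pair $\{y,T-y\}\subseteq S$, we draw $(g^h(y),g^h(T-y))$ from $h(y)$.

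**Lemma 8.3.** *Let $h$ be a $\delta$-model and let $D\subseteq R^A$ be nonempty. The expected number of generic splits on $D$ that $g^h$ does not satisfy is*
$$O(\delta+1/P)\cdot P^{|D|-1}.$$

*Proof.* If $|D|=1$, only $g(0)$ and $g(T)$ are used, so there are no violations. Otherwise fix $\tau_0\in D$. Let $\mathcal X$ be the family of nonempty subsets of $D'=D\setminus\{\tau_0\}$. For $u\in\mathbb Z_P^{D'}$ and $X\in\mathcal X$, write $u(X)=\sum_{\tau\in X}u_\tau$. These are fewer than $s$ nonzero, pairwise linearly independent forms.

Generic splits correspond bijectively to the vectors $u$ with $u(X)\in S$ for all $X\in\mathcal X$. Indeed, for such a vector each $u_\tau$ lies in $S$, so the sums involve neither carries nor reduction modulo $P$. We obtain the split by adjoining $m_{\tau_0}=T-u(D')$. The nontrivial sets containing $\tau_0$ are the complements of the members of $\mathcal X$, so their sums are generic too.

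A *pattern* is a family $\mathbf b=(b_X)_{X\in\mathcal X}$ of elements of $B^2$. It determines a tuple whose $i$th entry is:

- $g(0)$ if $D_i=\emptyset$, and $g(T)$ if $D_i=D$;
- the first component of $b_{D_i}$ if $D_i\in\mathcal X$;
- the second component of $b_{D\setminus D_i}$ otherwise.

Call the pattern *bad* if this tuple is not in $R^B$. Since $g$ satisfies all generic splits, every bad pattern has
$$\mathop{\mathbb E}_u\prod_{X\in\mathcal X}G_{b_X}(u(X))=0.$$
Replace the factors $G_{b_X}$ by $h_{b_X}$ one at a time. By Lemma 2.4, each replacement changes the average by at most $\delta$. Hence
$$\mathop{\mathbb E}_u\prod_{X\in\mathcal X}h_{b_X}(u(X))\le s\delta.\tag{5}$$

Call $u$ *degenerate* if $u(X)=u(Y)$ or $u(X)+u(Y)=T$ for some distinct $X,Y\in\mathcal X$. Each of these is a nontrivial affine equation, so at most an $s^2/P$ fraction of all vectors are degenerate.

If $u$ corresponds to a generic split and is not degenerate, the pairs $\{u(X),T-u(X)\}$ are distinct and are sampled independently. The probability that $g^h$ violates the split is then the sum, over bad patterns, of the product in (5). Sum over $u$ and use that the number of patterns is constant. ∎

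## 9 Proof of the Main Results

### 9.1 Boolean Templates

*Proof of Theorem 3.1.* We may assume that $n$ is large. Take $M$ and $L$ from Lemma 7.1, and let $r=\lceil10\log_2n\rceil$. Since $K=O(nM)$, equation (4) gives
$$1\le\rho:=P/M^{r+2}\le n^{O(\log n)}.$$
Set $\delta=1/(n^2\rho^d)$. Take $g$ from Proposition 6.1 and a $\delta$-model $h$ from Lemma 8.2. These depend only on the template and $n$. We have $\log(1/\delta)=O(\log^2n)$ and $\log P=n^{O(1)}$, so the circuit for $h$ has quasi-polynomial size.

On input $\mathbf I$, run the following algorithm.

1. Sample the weightings $x^0,\dots,x^{r+1}$, and compute the vectors $y_v$.
2. Give up if some $y_v$ lies outside $S\cup\{0,T\}$.
3. Sample $g^h$ on the pairs $\{y_v,T-y_v\}$ that occur, once for each pair. Output $v\mapsto g^h(y_v)$.

The output is a homomorphism whenever every split $m^e$ is generic and is satisfied by $g^h$. The random map $g^h$ is independent of the weightings. By Lemmas 7.2 and 8.3, a given constraint fails this condition with probability at most
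$$O\big((3/4)^r\big)+\rho^{|D_e|-1}\cdot O(\delta+1/P)=O(n^{-2}).$$
Here we used $P\ge M\ge2^n$. Approximating the probabilities in step 3 with fair coins adds an exponentially small error. A union bound shows that the algorithm succeeds with probability at least $1/2$.

Let $k=n^{O(1)}$ be the length of an input encoding. Run $k+1$ independent copies, and return the first output that is a homomorphism. Each satisfiable input fails with probability less than $2^{-k}$, so one choice of the random bits works for all of them. Fixing these bits proves (1).

For (2), fix the quasi-polynomial size bound just obtained. Let $C_n$ be the lexicographically first circuit within this bound that is correct on all instances of size at most $n$. Correctness is a universal statement: for every instance $\mathbf I$ and every homomorphism $\mathbf I\to\mathbf A$, the circuit outputs a homomorphism $\mathbf I\to\mathbf B$.

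Given $n$ and $i$ in binary, the $i$th bit of $C_n$ can therefore be decided with boundedly many alternations in time $\exp((\log n)^{O(1)})$. This language is in EXPH. If $\mathrm{EXPH}=\mathrm{EXP}$, we can construct $C_n$ bit by bit in quasi-polynomial time and then evaluate it. ∎

### 9.2 Arbitrary Templates

*Proof of Theorem 3.2.* Consider the problem of producing an $L$-table on input $1^L$. A table has size $L^{O(1)}$, can be checked in time $L^{O(1)}$, and exists by Theorem 2.1. This problem is therefore in $\mathrm{TFNP}_1$.

If $\gamma$ is polynomial, then so is the value $L=5\gamma^3N^6$ in Proposition 5.2, and it depends only on $n$. Compute the two weightings, query an $L$-table, and apply (1). This proves the first claim.

For the second, use block reduction [GN08] with the deterministic single-exponential shortest vector algorithm of [MV13]. With block size $k$, this achieves the approximation factor $k^{O(N/k)}$ in rank at most $N$, in time $2^{O(k)}$ times a polynomial in the input length. Take $k=\lceil\sqrt{N\log N}\rceil$. Both the running time and $L$ are then $2^{O(\sqrt{n\log n})}$. The circuit stores an $L$-table and simulates the algorithm. ∎

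## 10 Discussion

**Search versus decision.** We have not proved that search and decision are polynomial-time equivalent. Our unconditional algorithms are non-uniform, and they apply to templates solved by specified relaxations. They do restrict the possible separations. For the templates of Theorem 3.1, any lower bound beyond quasi-polynomial time would imply $\mathrm{EXPH}\ne\mathrm{EXP}$, and it would reflect the cost of a preprocessing step that depends only on the input size.

**Polynomial size.** There are two superpolynomial losses in Theorem 3.1. One comes from using $O(\log n)$ weightings. It disappears for templates solved by BLP+AIP, where two weightings suffice. The other is the size of the circuits in Proposition 8.1. A polynomial version of that proposition would give polynomial-size circuits for all templates with Boolean $\mathbf A$ that are solved by BLP+AIP. Any small correlating circuit would do; it need not compute a nilsequence.

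**Larger domains.** When $|A|\ge3$, two variables of a constraint can share some of their counts without determining each other. The pairwise independence used in Lemma 8.3 then fails, and the relevant norms become directional box norms. We do not know whether the lattice oracle in Theorem 3.2 can be removed, even at quasi-polynomial cost.

## References

- [BBKO21] L. Barto, J. Bulín, A. Krokhin, J. Opršal. Algebraic approach to promise constraint satisfaction. *J. ACM* 68, 2021.
- [BG19] J. Brakensiek, V. Guruswami. An algorithmic blend of LPs and ring equations for promise CSPs. *SODA*, 2019.
- [BGWZ20] J. Brakensiek, V. Guruswami, M. Wrochna, S. Živný. The power of the combined basic LP and affine relaxation for promise CSPs. *SIAM J. Comput.* 49, 2020. Numbering follows arXiv:1907.04383.
- [GN08] N. Gama, P. Q. Nguyen. Finding short lattice vectors within Mordell's inequality. *STOC*, 2008.
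- [Gow10] W. T. Gowers. Decompositions, approximate structure, transference, and the Hahn–Banach theorem. *Bull. London Math. Soc.* 42, 2010.
- [GR71] R. L. Graham, B. L. Rothschild. Ramsey's theorem for $n$-parameter sets. *Trans. Amer. Math. Soc.* 159, 1971.
- [GT12] B. Green, T. Tao. The quantitative behaviour of polynomial orbits on nilmanifolds. *Ann. of Math.* 175, 2012.
- [GW10] W. T. Gowers, J. Wolf. The true complexity of a system of linear equations. *Proc. London Math. Soc.* 100, 2010.
- [KB79] R. Kannan, A. Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. *SIAM J. Comput.* 8, 1979.
- [KO22] A. Krokhin, J. Opršal. An invitation to the promise constraint satisfaction problem. *ACM SIGLOG News* 9, 2022.
- [Lar25] A. Larrauri. Ineffectiveness for search and undecidability of PCSP meta-problems. arXiv:2504.04639, 2025.
- [LLL82] A. K. Lenstra, H. W. Lenstra, L. Lovász. Factoring polynomials with rational coefficients. *Math. Ann.* 261, 1982.
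- [LSS24] J. Leng, A. Sah, M. Sawhney. Quasipolynomial bounds on the inverse theorem for the Gowers $U^{s+1}[N]$-norm. arXiv:2402.17994, 2024.
- [MV13] D. Micciancio, P. Voulgaris. A deterministic single exponential time algorithm for most lattice problems based on Voronoi cell computations. *SIAM J. Comput.* 42, 2013.
- [NVŽ26] T.-V. Nakajima, Z. Verwimp, S. Živný. Abelian embeddings make useful promises: approximation of detrivialised equations. arXiv:2611.04569, 2026.
- [TTV09] L. Trevisan, M. Tulsiani, S. Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. *CCC*, 2009.
- [Zhu25] D. Zhuk. Singleton algorithms for the constraint satisfaction problem. Preprint, 2025.
- [Zhu26] D. Zhuk. Universal algorithms for the constraint satisfaction problem. arXiv:2612.39321, 2026.

## A Proof of Proposition 8.1

We recall the facts about nilmanifolds that we need; see [GT12, LSS24]. Let $G$ be a connected, simply connected nilpotent Lie group with a lattice $\Gamma$ and a filtration
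$$G=G_0=G_1\ge G_2\ge\dots\ge G_s=\{1\},\qquad[G_i,G_j]\subseteq G_{i+j}.$$
An adapted Mal'cev basis $X_1,\dots,X_k$ gives coordinates
$$\psi(\exp(t_1X_1)\cdots\exp(t_kX_k))=(t_1,\dots,t_k),\qquad\Gamma=\psi^{-1}(\mathbb Z^k).$$
The *level* of coordinate $j$ is the largest $i$ such that $X_j$ belongs to the Lie algebra of $G_i$. The *complexity* bounds the heights of the rational structure constants of the basis. We use three standard facts.

- The metric on $G/\Gamma$ satisfies $\operatorname{dist}(x\Gamma,x'\Gamma)\le\|\psi(xx'^{-1})\|_\infty$.
- Multiplication on the right by $z\in G_i$ leaves the coordinates of level below $i$ unchanged. It adds the coordinates of $z$ at level $i$.
- Polynomial sequences $\mathbb Z\to G$ form a group. They are exactly the sequences whose coordinates at each level $i$ are real polynomials of degree at most $i$ [GT12, Section 6].

**Theorem A.1 ([LSS24, Theorem 1.2]).** *Under the hypotheses of Proposition 8.1, there are a nilmanifold as above, a polynomial sequence $\pi$, and a function $F:G/\Gamma\to\mathbb C$ such that*
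$$\Big|\frac1N\sum_{y<N}f(y)\overline{F(\pi(y)\Gamma)}\Big|\ge\frac1{Q_0}.$$
*The dimension satisfies $k\le(\log(1/\delta))^{O_s(1)}$. The complexity, the supremum norm of $F$ and its Lipschitz constant are at most $Q_0=\exp((\log(1/\delta))^{O_s(1)})$.*

The theorem is stated in [LSS24] for the norm $U^s[N]$. That norm is ours divided by the norm of the indicator of the interval, so it is at least ours.

*Proof of Proposition 8.1.* Replacing $F$ by plus or minus its real or imaginary part, we may assume that $F$ is real and the correlation is at least $1/(2Q_0)$. We construct a circuit that approximates $F(\pi(y)\Gamma)$ within $1/(4Q_0)$.

*Group operations.* By the Baker–Campbell–Hausdorff formula, $\log\psi^{-1}(t)=t+E(t)$ for a polynomial map $E$ of degree at most $s$. The components of $E$ at level $i$ involve only coordinates of lower level. This map can therefore be inverted by at most $s$ substitutions. It follows that multiplication and inversion in coordinates are polynomial maps of degree $O_s(1)$, whose rational coefficients have $(k\log Q_0)^{O_s(1)}$ bits.

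The polynomial map $(\psi(x),\psi(x'))\mapsto\psi(xx'^{-1})$ vanishes on the diagonal. So if the coordinates of $x$ and $x'$ are bounded in absolute value by $Z\ge2$, then
$$\operatorname{dist}(x\Gamma,x'\Gamma)\le2^{(k\log Q_0)^{O_s(1)}}Z^{O_s(1)}\,\|\psi(x)-\psi(x')\|_\infty.\tag{6}$$

*Storing the sequence.* Write the coordinates of $\pi(y)$ in the basis of binomial coefficients $\binom yj$. For $i=1,\dots,s-1$ in turn, multiply $\pi$ on the right by a polynomial sequence in $\Gamma\cap G_i$ that cancels the integer parts of the coefficients at level $i$. This does not change $\pi(y)\Gamma$, and afterwards all coefficients lie in $[0,1)$.

Truncate these coefficients to $(k\log Q_0\log 2N)^{O_s(1)}$ bits, obtaining a sequence $\tilde\pi$. By (6), this precision can be chosen so that $F(\tilde\pi(y)\Gamma)$ is within $1/(12Q_0)$ of $F(\pi(y)\Gamma)$ for all $y<N$.

*Reducing modulo the lattice.* On input $y$, compute $\tilde\pi(y)$ exactly. For each level in turn, multiply on the right by a lattice element that cancels the integer parts of the coordinates at that level. This gives a representative $x$ of $\tilde\pi(y)\Gamma$ with $\psi(x)\in[0,1)^k$. There are fewer than $s$ multiplications, so all bit lengths remain polynomial in $k$, $\log Q_0$ and $\log 2N$.

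*Evaluating the function.* Round each coordinate of $x$ to $p=(k\log Q_0)^{O_s(1)}$ bits. By (6) with $Z=2$, we can choose $p$, independently of $N$, so that $F$ changes by at most $1/(12Q_0)$. Look up the rounded point in a table that stores the values of $F$ within $1/(12Q_0)$, with entries in $[-Q_0,Q_0]$. This table has
$$2^{kp}=\exp\big((\log(1/\delta))^{O_s(1)}\big)$$
entries.

The resulting function $\varphi$ has correlation at least $1/(4Q_0)$ with $f$. If $\vartheta$ is uniform in $[-Q_0,Q_0]$, then the expectation of $\operatorname{sign}(\varphi(y)-\vartheta)$ is $\varphi(y)/Q_0$. Hence, for some $\vartheta$ different from all table entries, the function $\chi=\operatorname{sign}(\varphi-\vartheta)$ has correlation at least $1/(4Q_0^2)$ with $f$. Store these signs in the table, and take $Q\ge\max(4Q_0^2,2^{kp})$. ∎
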